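\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sRHom}{R\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
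\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Non-existence of phantoms supported on some curves in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two obstructions to the existence of a phantom supported on a curve in a smooth projective surface. They show that every phantom on a very general blowup of the plane has full support. They also rule out phantoms on a class of iterated blowups of irrational ruled surfaces and of surfaces of positive geometric genus, whose exceptional curves may have arbitrary multiplicities and arbitrarily negative self-intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. A nonzero admissible subcategory of $\Db(X)$ is a \emph{quasi-phantom} if it has no Hochschild homology and its Grothendieck group is finite, and a \emph{phantom} if this group is zero. Such categories were found first on surfaces of general type and their products \cite{BBS13,GO13,BBKS15}, and later on blowups of $\bP^2$ at ten or more general points \cite{K24,MXY25,MXY26}.

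In the other direction, Pirozhkov \cite{P23} excluded phantoms on del Pezzo surfaces. Borisov and Kemboi \cite{BK24} did so for blowups of $\bP^2$ at very general points of a smooth cubic, and Ma, Xiong and Yang \cite{MXY25} for all surfaces with a smooth anti-canonical divisor. Borisov and Kemboi conjectured that a surface has no phantoms as soon as $K_X$ or $-K_X$ is effective. If such a surface is not rational, any phantom on it is supported on a curve. We therefore ask which curves, on an arbitrary surface, can support a phantom.

\begin{thm}\label{T:support}
Let $\cB$ be a nonzero admissible subcategory on a smooth complex projective surface $X$, whose support is a curve $Z$. Then $K_0(\cB)$ is infinite in each of the following cases.
\begin{enumerate}
\item[(a)] Every component $C$ of $Z$ satisfies $K_X\cdot C\le 0$.
\item[(b)] The formal neighborhood of $Z$ is isomorphic to that of some curve on a smooth projective surface with an anti-canonical cycle of rational curves.
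\end{enumerate}
If all the inequalities in \textup{(a)} are strict, then $Z$ is a disjoint union of $(-1)$-curves, and $\cB$ is generated by one line bundle on each of them.
\end{thm}

This complements a theorem of Pirozhkov \cite{P25}, by which $Z$ always has a component with $K_X\cdot C<0$. It applies in particular to the surfaces on which Krah's phantom lives.

\begin{cor}\label{C:general}
On the blowup of $\bP^2$ at any number of very general points, an admissible subcategory that does not have full support is generated by line bundles on disjoint $(-1)$-curves. In particular, every phantom on such a surface has full support.
\end{cor}

To state the application to the conjecture, let $Y$ be a smooth surface and $\Delta\subset Y$ a reduced curve with normal crossings, which we call the boundary. A \emph{boundary blowup} of $(Y,\Delta)$ is a sequence of blowups, each centered at a point of the current boundary. The new boundary is the reduced total transform if the center is a node, and the strict transform otherwise. Equivalently, it is a birational morphism $f:X\to Y$ of smooth surfaces such that the divisor $f^*\Delta-K_{X/Y}$ is effective.

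\begin{thm}\label{T:nonrational}
Let $X$ be a boundary blowup of $(Y,\Delta)$, where either
\begin{enumerate}
\item[(i)] $Y$ is a minimal projective surface with $p_g(Y)>0$, or
\item[(ii)] $Y$ is a $\bP^1$-bundle over a projective curve of positive genus, and $\Delta$ consists of two sections and of the fibers that are blown up. Normal crossings are required only along these fibers.
\end{enumerate}
Then $\Db(X)$ has no quasi-phantoms.
\end{thm}

\begin{rem}
Case (i) includes all toroidal blowups, the resolution of any curvilinear subscheme, and any two successive rounds of blowups at distinct points. Case (ii) includes every blowup of an irrational ruled surface at distinct points, whether or not $-K_X$ is effective.
\end{rem}

We do not prove the full conjecture. For instance, Theorem \ref{T:nonrational} does not cover the three blowups that resolve a cusp followed by two more, each at a general point of the latest exceptional curve. It also says nothing about rational surfaces. A recent preprint of Krishna \cite{Kr26} asserts that no surface of non-negative Kodaira dimension has a properly supported phantom, which would contain case (i). We have not verified its proof and do not use it.

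The method of restricting to an anti-canonical curve and applying the resulting spherical twist to skyscraper sheaves is taken from \cite{P23,BK24}. Our new observation is that the twist of a quasi-phantom commutes with every iterated extension of the identity functor. We use it in a way modeled on Stallings' theorem on nilpotent quotients \cite{S65}. The proof of (a) borrows the use of rigid cohomology sheaves from \cite{IU05}, the comparison of $\Ext^2$ with $\Hom$ from \cite{KuO95}, and invariance under $\Pic^0$ from \cite{KO15,P25}. Section \ref{S:prelims} collects the known results that we need, and Section \ref{S:proofs} contains the proofs.

\section{Preliminaries}\label{S:prelims}

\subsection{Admissible subcategories and their supports}\label{S:adm}

Let $X$ be a smooth projective surface over $\bC$, and let $\iota:\cB\to\Db(X)$ be an admissible subcategory, with right adjoint $\iota_R$. We write $\Db(X)=\langle\cA,\cB\rangle$, so that $\Hom(\cB,\cA)=0$.

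The category $\cB$ is saturated: every cohomological functor of finite type on it, of either variance, is representable. Moreover, a saturated full triangulated subcategory of the derived category of a smooth projective variety is admissible \cite{BoK89}. The Serre functor of $\cB$ is $S_\cB=\iota_R(\iota(-)\otimes\omega_X)[2]$, and its Hochschild homology is
\begin{equation}\label{eq:HH}
HH_\bullet(\cB)\cong\Hom^\bullet(\Id_\cB,S_\cB),
\end{equation}
where morphisms are taken in the derived category of DG functors \cite{Ku09}. If $K_0(\cB)$ is finite, then $HH_\bullet(\cB)=0$ by \cite[Thm.~5.5]{GO13}.

The support of $\cB$ is the union of the supports of its objects. It is a closed subset of $X$.

\begin{thm}[{\cite[Thm.~1.1 and Sect.~3]{P25}}]\label{T:P}
Suppose that $\cB\ne0$ and $\Supp\cB\neq X$. Then no object of $\cB$ has an isolated point in its support. All components of the curve $\Supp\cB$ are rational, and $K_X$ has negative degree on at least one of them.
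\end{thm}

The objects of $\Db(X)$ supported on a closed subset $Z$ form the bounded derived category of coherent sheaves supported on $Z$, see \cite[Sect.~3]{P25}. This category therefore depends only on the formal neighborhood of $Z$.

\subsection{The twist on an anti-canonical divisor}\label{S:twist}

Let $j:D\hookrightarrow X$ be an anti-canonical divisor. The functor $F=Lj^*\iota:\cB\to\Perf(D)$ has right adjoint $R=\iota_Rj_*$. By \cite[Prop.~2.1]{A16}, see also \cite[Thm.~3.2]{P23}, the functor $T$ defined by the triangle
\begin{equation}\label{eq:twist}
FR\xrightarrow{\ \varepsilon\ }\Id\to T\xrightarrow{\ +\ }
\end{equation}
is an autoequivalence of $\Perf(D)$. The sequence $0\to\omega_X\to\cO_X\to j_*\cO_D\to0$ gives a second triangle
\begin{equation}\label{eq:cotwist}
S_\cB[-2]\to\Id_\cB\to RF\xrightarrow{\ +\ }.
\end{equation}

\subsection{Cycles of rational curves}\label{S:cycle}

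By a cycle we mean a nodal curve $D$ made of $n\geq3$ copies of $\bP^1$ arranged in a circle. Burban and Drozd \cite{BD11} construct a fully faithful DG functor
\[
\Perf(D)\to\Db(\Lambda),
\]
where $\Lambda=\bC Q/I$ is a finite-dimensional gentle algebra. In particular, $I$ is generated by paths. The surface attached to $\Lambda$ is a torus with $n$ punctures, and it retracts onto the graph $Q$, see \cite{OPS18,LP18,O}. Thus closed walks in $Q$ give loops on the punctured torus, and $\pi=\pi_1(Q)$ is a free group.

Recall that a \emph{band} $\beta$ is a primitive closed walk in $Q$, written as a cyclic word in paths and inverse paths, subject to certain conditions. Together with a local system $\cV$ on the circle, it defines a complex $P(\beta,\cV)$, up to shift. Its terms are the projective modules at the endpoints of the paths, tensored with the fibers of $\cV$. Its differentials are the paths, tensored with parallel transport. This complex is additive in $\cV$, and it is indecomposable when $\cV$ is \cite{OPS18}.

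\begin{thm}[\cite{O}]\label{T:Opper}
Every object $M\in\Perf(D)$ with $\Hom^\bullet(M,M)=\bC\oplus\bC[-1]$ is, up to shift, a complex $P(\beta,\cV)$, where $\cV$ has rank one and $\beta$ is homotopic to a simple non-separating loop. For each component of $D$ there is a band $\gamma$ such that the skyscraper sheaves at the smooth points of $D$ on this component are exactly the complexes $P(\gamma,\cV)$ with $\cV$ of rank one.
\end{thm}

\section{Main results}\label{S:proofs}

\subsection{Restriction to transversal arcs}

In this subsection and the next, $\cB\neq0$ is an admissible subcategory whose support is a curve $Z$.

\begin{lem}\label{L:pure}
There is a finite set $\Sigma\subset Z$ such that no cohomology sheaf of an object of $\cB$ has a nonzero subsheaf supported at a point of $Z\setminus\Sigma$.
\end{lem}

\begin{proof}
Let $N\in\cA$ be the projection of $\cO_X$. It is isomorphic to $\cO_X$ away from $Z$. The local ring at a generic point of $Z$ is a discrete valuation ring. The stalk of $N$ at this point is therefore the sum of its cohomology modules, and so it has a free summand. Hence $\cO_X$ is locally a direct summand of $N$ near every point of $Z$ outside a finite set $\Sigma$.

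Let $M\in\cB$. The complex $M^\vee\otimes^LN$ has no hypercohomology and is supported on a curve, so its hypercohomology spectral sequence degenerates. Its cohomology sheaves thus have no global sections, and in particular no subsheaves of finite length. At a point $x\in Z\setminus\Sigma$, it follows that the modules $\cH^i(M^\vee)_x$ are torsion of projective dimension at most one. Dualizing, we get
\[
\cH^{1-i}(M)_x=\Ext^1(\cH^i(M^\vee)_x,\cO_{X,x}).
\]
This module again has projective dimension at most one, which proves the claim.
\end{proof}

Let $q\in Z\setminus\Sigma$ be a smooth point of $Z$, and let $w_q\in\cO_{X,q}$ restrict to a local parameter on $Z$. The quotient $\cO_{X,q}/(w_q)$ is a discrete valuation ring. By Lemma \ref{L:pure}, $w_q$ is not a zero divisor on $\cH^i(M)_q$ for $M\in\cB$. The cohomology of $M_q\otimes^L\cO_{X,q}/(w_q)$ is therefore
\[
V_q(M)=\bigoplus_iV^i_q(M),\qquad V_q^i(M)=\cH^i(M)_q/w_q\cH^i(M)_q .
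\]
Here $\dim V^i_q(M)$ is the generic length of $\cH^i(M)$ along the component through $q$. Thus $V_q^0$ is a nonzero cohomological functor of finite type, and there is a nonzero object $G_q\in\cB$ with
\begin{equation}\label{eq:corep}
\Hom^\bullet(G_q,M)\cong V_q(M)\qquad\text{for all }M\in\cB .
\end{equation}
By the Yoneda lemma, this isomorphism applies the map $V_q(u)$ induced by a morphism $u$ to a fixed element of $V_q^0(G_q)$. We obtain the following.

\begin{lem}\label{L:faithful}
Let $M\in\cB$. A morphism $G_q\to M$ is zero if it induces the zero map on the stalks at $q$ of all cohomology sheaves. \qed
\end{lem}

\subsection{Curves without \texorpdfstring{$K$}{K}-positive components}

\begin{proof}[Proof of Theorem \ref{T:support}\textup{(a)} and of the last assertion]
On each component $C$ of $Z$ choose $-K_X\cdot C$ distinct points $q$ as above. By Theorem \ref{T:P}, at least one point is chosen. Summing over the chosen points, put
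\[
G=\bigoplus_qG_q,\qquad H=\bigoplus_i\cH^i(G),\qquad V_q=V_q(G).
\]
We compute the dimension of $\Hom^\bullet(G,G)$ in two ways. By \eqref{eq:corep}, it equals $\sum_q\dim V_q$.

\smallskip
{\bf Step 1.} Consider the spectral sequence
\[
E_2^{a,b}=\bigoplus_i\Ext^a(\cH^i(G),\cH^{i+b}(G))\ \Longrightarrow\ \Hom^{a+b}(G,G).
\]
It occupies the columns $a=0,1,2$, and its only differential is $d_2:E_2^{0,b}\to E_2^{2,b-1}$. The edge map to the column $a=0$ records the action on cohomology sheaves, so it is injective by Lemma \ref{L:faithful}. Hence the column $a=1$ vanishes and $d_2$ is surjective. In other words, $\Ext^1(H,H)=0$ and
\begin{equation}\label{eq:count}
\sum_q\dim V_q=\dim\Hom(H,H)-\dim\Ext^2(H,H).
\end{equation}

\smallskip
{\bf Step 2.} Choose an effective divisor $Z'$ with support $Z$ such that $H$ is an $\cO_{Z'}$-module. Since $H$ is rigid, it is locally constant in flat families. The subgroup of $\Pic^0(Z')$ consisting of all $\cL$ with $H\otimes\cL\cong H$ thus contains a neighborhood of the identity, so it is the whole group. This group consists of the line bundles of degree zero on every component \cite[Sect.~9.2]{BLR90}.

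The functions $w_q$ define an effective Cartier divisor $L$ on $Z'$, supported at the chosen points. By construction, $\omega_X|_{Z'}(L)$ lies in $\Pic^0(Z')$. Therefore $H\otimes\omega_X\cong H(-L)$, and we have an exact sequence
\[
0\to H\otimes\omega_X\to H\to\bigoplus_qV_q\to0 .
\]
Apply $\Hom(H,-)$. By Serre duality, $\Hom(H,H\otimes\omega_X)$ is dual to $\Ext^2(H,H)$, and $\Ext^1(H,H\otimes\omega_X)$ is dual to $\Ext^1(H,H)=0$. Also, $\Hom(H,V_q)=\End(V_q)$, where endomorphisms are taken over $\cO_{X,q}/(w_q)$ and need not preserve the grading. So \eqref{eq:count} becomes
\[
\sum_q\dim V_q=\sum_q\dim\End(V_q).
\]

\smallskip
{\bf Step 3.} If $V_q$ is a sum of cyclic modules of lengths $\ell_1,\dots,\ell_r$, then
\[
\dim\End(V_q)=\sum_{a,b}\min(\ell_a,\ell_b)\ \geq\ \dim V_q,
\]
with equality only when $r\le1$. Hence every $V_q$ is cyclic. On the other hand, $V_q$ is the direct sum of the modules $V_q^i(G_{q'})$, and $V_q^0(G_q)=\Hom(G_q,G_q)$ is nonzero. We conclude that
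\begin{equation}\label{eq:pure}
V_q^i(G_{q'})=0\quad\text{unless $q=q'$ and $i=0$.}
\end{equation}
The homomorphism $K_0(\cB)\to\bZ$ given by $[M]\mapsto\sum_i(-1)^i\dim V_q^i(M)$ is therefore nonzero on $[G_q]$. This proves (a).

\smallskip
{\bf Step 4.} Assume that $K_X\cdot C<0$ for all components, so that each of them contains a chosen point. By \eqref{eq:pure}, the support of $G_q$ is the component $C$ through $q$, and $K_X\cdot C=-1$. Let $m=\dim V_q$. Then $c_1(G_q)=mC$, and \eqref{eq:corep} and Riemann--Roch give
\[
m=\chi(G_q,G_q)=-m^2C^2 .
\]
Thus $m=1$, the object $G_q$ is exceptional, and $C$ is a $(-1)$-curve.

For $i\neq0$ the sheaf $\cH^i(G_q)$ is rigid and of finite length, hence zero. The sheaf $G_q$ has no subsheaf $\cO_x$, since a composition $G_q\to\cO_x\to G_q$ would be a non-scalar endomorphism. So $G_q$ is a line bundle on $C$. By \eqref{eq:pure} these line bundles are mutually orthogonal, and so their supports are disjoint. Finally, an object of $\cB$ right orthogonal to all $G_q$ has finite support by \eqref{eq:corep}, and vanishes by Theorem \ref{T:P}. Hence the $G_q$ generate $\cB$.
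\end{proof}

\begin{proof}[Proof of Corollary \ref{C:general}]
By Theorem \ref{T:P}, the components of the support are rational. On a very general blowup of $\bP^2$, every rational curve $C$ satisfies $K_X\cdot C<0$, see \cite[Sect.~4]{GP98}. The last assertion of Theorem \ref{T:support} applies.
\end{proof}

\subsection{Curves on surfaces with an anti-canonical cycle}

\begin{proof}[Proof of Theorem \ref{T:support}\textup{(b)}]
Suppose that $K_0(\cB)$ is finite. By Section \ref{S:adm}, the isomorphism of formal neighborhoods realizes $\cB$ as an admissible subcategory on the other surface, again supported on a curve. So we may assume that $X$ itself has an anti-canonical cycle $D$. We have $HH_\bullet(\cB)=0$, and we use the functors $F,R,T$ of Section \ref{S:twist}. Morphisms and cones of functors are taken in derived categories of DG functors.

\smallskip
{\bf Step 1.} Let $\cU_\cB$ and $\cU_D$ be the smallest triangulated categories of endofunctors of $\cB$ and of $\Perf(D)$ that contain the identity. We claim that
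\begin{equation}\label{eq:commute}
UT\cong TU\qquad\text{for all }U\in\cU_D .
\end{equation}
By \eqref{eq:HH} and \eqref{eq:cotwist}, the map
\[
\Hom^\bullet(\Id_\cB,\Id_\cB)\to\Hom^\bullet(\Id_\cB,RF)=\Hom^\bullet(F,F)
\]
is bijective. Thus $\Phi\mapsto F\Phi$ is an equivalence from $\cU_\cB$ onto the triangulated category generated by $F$. The latter contains $UF$ for every $U\in\cU_D$. We obtain an exact functor $\cU_D\to\cU_\cB$, $U\mapsto\Phi_U$, with isomorphisms $F\Phi_U\cong UF$ natural in $U$.

Let $\mu_U:\Phi_UR\to RU$ be the morphism adjoint to
\[
F\Phi_UR\cong UFR\xrightarrow{\ U\varepsilon\ }U .
\]
It is natural in $U$, and it is an isomorphism when $U$ is a shift of the identity. Its source and target are exact in $U$, so it is an isomorphism for all $U\in\cU_D$. By the definition of $\mu_U$, the resulting isomorphism $UFR\cong FRU$ carries $U\varepsilon$ to $\varepsilon U$. Taking cones gives \eqref{eq:commute}.

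\smallskip
{\bf Step 2.} We construct objects of $\cU_D$ using Section \ref{S:cycle}. Let $\rho$ be a representation of $\pi$ by unipotent upper triangular $r\times r$ matrices. View it as a local system on $Q$, trivialized along a maximal tree. It then assigns such a matrix $\rho(a)$ to each arrow $a$. For a $\Lambda$-module $M$, let $U_\rho M$ be $M\otimes\bC^r$, with $a$ acting as $a\otimes\rho(a)$. This is a $\Lambda$-module because $I$ is generated by paths.

The standard flag of $\bC^r$ filters the bimodule defining $U_\rho$, with quotients equal to $\Lambda$. So $U_\rho$ is an iterated extension of identity functors. It therefore preserves $\Perf(D)\subset\Db(\Lambda)$, and restricts to an object of $\cU_D$.

If $P_v$ is the projective module at a vertex $v$, then $s\otimes x\mapsto s\otimes\rho(s)x$, for paths $s$ starting at $v$, is an isomorphism $P_v^{\oplus r}\to U_\rho P_v$. Under these isomorphisms, $U_\rho$ sends the map of projectives given by a path to the same map tensored with parallel transport. Consequently,
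\[
U_\rho P(\beta,\cV)\cong P(\beta,\cV\otimes\rho|_\beta).
\]
When $\cV$ has rank one, the indecomposable summands of this complex correspond to the Jordan blocks of $\rho(\beta)$. There are $r$ of them exactly when $\rho(\beta)=1$.

\smallskip
{\bf Step 3.} Let $p$ be a smooth point of $D$. Theorem \ref{T:Opper} attaches simple non-separating loops $\gamma$ and $\beta$ to $\cO_p$ and $T\cO_p$. By \eqref{eq:commute}, the objects $U_\rho\cO_p$ and $U_\rho T\cO_p$ have the same number of indecomposable summands. Hence, for every unipotent representation $\rho$,
\begin{equation}\label{eq:rho}
\rho(\gamma)=1\iff\rho(\beta)=1 .
\end{equation}

A simple non-separating loop on a punctured torus is part of a free basis of $\pi$. The quotient of $\pi$ by its normal closure is therefore free. By the Magnus embedding into noncommutative power series, every nontrivial element of a free group survives in some unipotent representation. So \eqref{eq:rho} implies that $\beta$ and $\gamma$ have the same normal closure. By another theorem of Magnus \cite[Prop.~II.5.8]{LS77}, $\beta$ is then conjugate to $\gamma$ or to $\gamma^{-1}$. Theorem \ref{T:Opper} now shows that $T\cO_p$ is a shift of a skyscraper sheaf.

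\smallskip
{\bf Step 4.} Suppose that $Z$ and $D$ have a common component $C$. Choose $p\in C\setminus\Sigma$ that is smooth on both $Z$ and $D$, and put $B_p=R\cO_p$. For $M\in\cB$ we have
\[
\Hom^\bullet(M,B_p)=\Hom^\bullet(M,j_*\cO_p).
\]
Since $p\in Z$, this shows that $B_p\neq0$. Taking $M=B_p$, it also shows that $p\in\Supp B_p$. By Lemma \ref{L:pure}, the support of $B_p$ contains $C$. But $Lj^*B_p=FR\cO_p$ has finite support by \eqref{eq:twist} and Step 3, a contradiction.

So no component $C$ of $Z$ lies in $D$, and each satisfies $K_X\cdot C=-D\cdot C\le0$. By part (a), $K_0(\cB)$ is infinite, contrary to our assumption.
\end{proof}

\subsection{Non-rational surfaces}

The next lemma is due to Pirozhkov \cite{P25} when $f$ is the identity; compare also \cite{Kr26}. We include a proof.

\begin{lem}\label{L:exceptional}
Let $f:X\to Y$ be a birational morphism of smooth projective surfaces, with $K_Y$ nef. Every admissible subcategory $\cB\subset\Db(X)$ with $\Supp\cB\ne X$ is supported on the exceptional locus of $f$.
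\end{lem}

\begin{proof}
Otherwise, choose a general point $q$ on a component of $\Supp\cB$ that is not contracted. Put
\[
\cR=Rf_*\sRHom(G_q,G_q),\qquad\cE=\bigoplus_i\cH^i(\cR).
\]
The support of $\cE$ has dimension at most one, so there is an exact sequence
\[
0\to H^1(Y,\cE)\to\Hom^\bullet(G_q,G_q)\to H^0(Y,\cE)\to0 .
\]
Consider a morphism whose image in $H^0(Y,\cE)$ has finite support. The map that it induces on the stalks at $q$ of the cohomology sheaves has image of finite length. This map is zero by Lemma \ref{L:pure}, so the morphism is zero by Lemma \ref{L:faithful}. Hence $H^1(Y,\cE)=0$, the sheaf $\cE$ is pure of dimension one, and $\chi(\cE)>0$. Since $K_Y$ is nef, $\chi(\cE\otimes\omega_Y)\geq\chi(\cE)>0$, so $\cE\otimes\omega_Y$ has a nonzero section.

By Grothendieck duality,
\[
Rf_*\sRHom(G_q,G_q\otimes\omega_X)\cong\sRHom(\cR,\omega_Y).
\]
Since $\cE$ is pure, the sum of the cohomology sheaves of this complex is $\sExt^1(\cE,\omega_Y)$. The map $f^*\omega_Y\to\omega_X$ thus induces a map $\cE\otimes\omega_Y\to\sExt^1(\cE,\omega_Y)$. It is an isomorphism away from finitely many points, hence injective. But $H^0(Y,\sExt^1(\cE,\omega_Y))$ is dual to $H^1(Y,\cE)=0$, a contradiction.
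\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonrational}]
Let $f:X\to Y$ be the boundary blowup, and let $\Db(X)=\langle\cA,\cB\rangle$ with $\cB$ a quasi-phantom.

\smallskip
{\bf Step 1.} In case (i), one of $\cA$ and $\cB$ is supported on the base locus of $|K_X|$ by \cite[Thm.~1.1]{KO15}. If it were $\cA$, then $\cB$ would contain the skyscraper sheaf of a general point, whose class has infinite order. So it is $\cB$, and by Lemma \ref{L:exceptional} it is supported on fibers of $f$.

In case (ii), let $X\to W$ be the ruling. The curve $W$ embeds in its Jacobian, so $\cA$ and $\cB$ are stable under tensoring with pullbacks of objects of $\Perf(W)$ by \cite{P23b}. By base change \cite{Ku11}, a smooth fiber $X_w\cong\bP^1$ has a decomposition $\langle\cA_w,\cB_w\rangle$ compatible with restriction. The map $K_0(X)\to K_0(X_w)$ is surjective, so $K_0(\cB_w)$ is a finite subgroup of $\bZ^2$, hence zero. Every complex on $\bP^1$ is a sum of shifts of sheaves, and a nonzero sheaf has a nonzero class. So $\cB_w=0$, and $\cB$ is supported on the singular fibers of the ruling.

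In both cases $\cB$ is the orthogonal sum of its parts supported on different fibers. We may thus assume that it is supported on a single fiber.

\smallskip
{\bf Step 2.} In case (i), let this fiber be $f^{-1}(y)$. Choose formal coordinates $u,v$ at $y$ in which $\Delta\subset\{uv=0\}$. Enlarging $\Delta$ keeps $f^*\Delta-K_{X/Y}$ effective, so over the completed local ring $f$ is a boundary blowup of $(\Spec\bC[[u,v]],\{uv=0\})$. Identify this pair with the completion of $\bP^2$ and its coordinate triangle at a vertex.

In case (ii), the two sections are disjoint along the given fiber of $Y$, because $\Delta$ has normal crossings there. The completion of $(Y,\Delta)$ along this fiber is therefore isomorphic to the completion of $\bP^1\times\bP^1$ and its toric boundary along a boundary component.

In either case, perform the corresponding blowups on the toric surface. A boundary blowup takes an anti-canonical cycle to an anti-canonical cycle. We obtain a surface with an anti-canonical cycle that contains the formal neighborhood of our fiber. By Theorem \ref{T:support}(b), $K_0(\cB)$ is infinite, so $\cB$ is not a quasi-phantom.
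\end{proof}

\end{document}
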